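\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short solution of a game with spatial externalities]{A short solution of a dynamic game with spatial externalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boucekkine, Fabbri, Federico and Gozzi (2022) proved that a transboundary pollution game on the circle has exactly one open loop equilibrium, and computed it together with the players' welfare. We give a short proof of their theorem. One fixed point equation provides the shadow price of emissions and its strict positivity, one differentiation removes the state from the payoffs, and two scalar maximizations finish the argument. We also obtain a short proof that this equilibrium is the only Markov perfect one in affine feedbacks, and we show that the open loop result holds for every $C^1$ advection field.
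\end{abstract}

\maketitle

\noindent\textbf{Key words}: Transboundary pollution, linear-state differential games, diffusion, advection, shadow prices.

\smallskip
\noindent\textbf{JEL classification}: C61, C72, Q53, R12.

\section{Introduction}

A pollutant released in one jurisdiction does part of its harm in the others. A local government pays only for the part that stays at home or comes back, so its incentive to emit depends on where the source is located. To measure this incentive one has to follow the pollutant through time and space, and the interaction among governments becomes a game whose state obeys a partial differential equation.

Boucekkine, Fabbri, Federico and Gozzi (2022), hereafter BFFG, solve such a game on a circle, for governments that differ in size, technology, preferences and patience. Their main result (Theorem 3.4; we use the numbering of the arXiv version) is the existence, uniqueness and closed form of the open loop equilibrium. It rests on a function $\alpha_j$, the price that government $j$ attaches to a unit of emissions at each location. Here we keep this price and simplify each of the three steps that lead from it to the theorem.

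First, BFFG define $\alpha_j$ through the resolvent of an unbounded operator. They then prove it positive by a maximum principle in three cases, with one-sided second derivatives at the borders. We write its equation as $\alpha=G(w+m\alpha)$, where $G$ is convolution with an exponential and $m\ge0$. Existence, uniqueness and strict positivity can all be read from this formula. Second, they eliminate the state by inserting the variation of constants formula in the payoff, exchanging integrals, identifying the resolvent with a Laplace transform and passing to adjoints. We differentiate one real function of time, the discounted value of the pollution stock. Third, they solve a coupled system of first order conditions in input and depollution. We use consumption and depollution as variables. The problem then splits in two, and the corner solution without depollution needs no separate treatment.

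The complete proof takes about a page and uses no result of BFFG. It also allows for payoffs equal to $-\infty$, which matter for uniqueness when discount rates differ.

\subsection*{Relation to the existing literature}

The model, the formulas and the idea of reducing the game to pointwise problems belong to BFFG and, for a single planner, to Boucekkine et al.\ (2021). Boucekkine et al.\ (2025) develop the exchange of integrals into a general method, stated in finite dimension. There the boundedness of the price and the solvability of the pointwise problems are hypotheses; in the present game they have to be proved. De Frutos et al.\ (2021) treat a planar game with logarithmic utility and a common discount rate. They insert an affine guess in an infinite dimensional Hamilton--Jacobi--Bellman system, and they do not prove uniqueness of the equilibrium.

The tools we use are classical. The tractability of games that are linear in the state, and the subgame perfectness of their open loop equilibria, are discussed in Dockner et al.\ (1985) and Fershtman (1987). Differentiating the product of state and costate is the usual sufficiency argument of optimal control (Leitmann and Stalford, 1971). Shifting an elliptic equation so as to iterate a positive operator is the starting point of monotone iteration (Sattinger, 1972). Our contribution is to show that these devices suffice for the whole theorem, and that they remove the restrictions BFFG place on advection.

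\medskip

Section \ref{se:game} describes the game and states the results. Section \ref{se:adv} adds advection, and Section \ref{se:concl} contains final comments. The main theorem is proved in Appendix \ref{app:main}. Appendices \ref{app:markov} and \ref{app:adv} prove the two complements and are not needed for it.

\section{Transboundary pollution: the non-cooperative game}\label{se:game}

Functions on the circle $S^1$ are identified with $2\pi$-periodic functions on $\R$. We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the inner product and norm of $H=L^2(S^1)$, and $H^+$ for its cone of nonnegative functions. Player $j\in\{1,\dots,N\}$ governs a nonempty open arc $M_j$. The arcs are disjoint and need not cover the circle. Functions on $M_j$ are extended by zero when regarded as elements of $H$.

At time $t\ge0$ and location $x\in M_j$, player $j$ chooses an input $i_j\ge0$ and a depollution effort $b_j\ge0$. Consumption and net emissions are
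\[
c_j=(A_j-1)\,i_j-b_j,\qquad n_j=i_j-\eta\, b_j^{\theta}.
\]
With $n=\sum_k n_k$, the pollution stock follows
\begin{equation}\label{state}
p_t=\sigma p_{xx}-\delta(x)p+n,\qquad p(0)=p_0,
\end{equation}
and the payoff of player $j$ is
\begin{equation}\label{payoff}
J_j=\int_0^\infty e^{-\rho_jt}\int_{M_j}\big(u_j(c_j)-w_j\,p\big)\,dx\,dt,
\qquad u_j(c)=\frac{c^{1-\gamma_j}}{1-\gamma_j},
\end{equation}
where $u_j(0)=-\infty$ if $\gamma_j>1$. The standing assumptions are those of BFFG:
\begin{itemize}
\item[-] $\sigma>0$, $\eta\ge0$, $\theta\in(0,1)$, $\rho_j>0$ and $\gamma_j\in(0,1)\cup(1,\infty)$;
\item[-] $p_0\in H^+$, and $\delta$ is continuous and nonnegative;
\item[-] $A_j\in L^\infty(M_j)$, and $A_j\ge l$ for a constant $l>1$;
\item[-] $w_j$ is the restriction to $M_j$ of a continuous, strictly positive function on $\overline{M_j}$.
\end{itemize}
As in BFFG, $p$ is the mild solution of \eqref{state}, recalled in Appendix \ref{app:state}. Controls that agree almost everywhere are identified.

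\subsection{Open loop equilibria}

Let $\cA_j$ be the set of measurable pairs $(i_j,b_j):\R_+\times M_j\to\R_+^2$ such that $c_j\ge0$ and\footnote{Appendix A of BFFG states this condition without the squares. Our proofs apply to either version.}
\[
\int_0^\infty e^{-\rho_jt}\big(\|i_j(t)\|^2+\|b_j(t)\|^2\big)\,dt<\infty .
\]

\begin{Definition}
A profile in $\cA_1\times\dots\times\cA_N$ is an \emph{open loop equilibrium} if the strategy of each player $j$ maximizes $J_j$ over $\cA_j$ when the other strategies are held fixed.
\end{Definition}

Two lemmas prepare the theorem. The first constructs the price.

\begin{Lemma}\label{le:price}
The equation
\begin{equation}\label{alpha}
(\rho_j+\delta)\,\alpha_j-\sigma\alpha_j''=w_j\qquad\text{a.e.\ on }S^1
\end{equation}
has exactly one solution in $W^{2,2}(S^1)$. This solution is continuous and strictly positive.
\end{Lemma}

The second says that bearing the damage is the same as paying this price for the initial stock and for all later emissions. For $\rho>0$, let $L^1_\rho$ be the space of measurable $f:\R_+\to H$ with $\int_0^\infty e^{-\rho t}\|f(t)\|\,dt<\infty$.

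\begin{Lemma}\label{le:damage}
If $n\in L^1_{\rho_j}$, then $p\in L^1_{\rho_j}$ and
\[
\int_0^\infty e^{-\rho_jt}\ip{w_j}{p(t)}\,dt=\ip{\alpha_j}{p_0}+\int_0^\infty e^{-\rho_jt}\ip{\alpha_j}{n(t)}\,dt .
\]
\end{Lemma}

\begin{Theorem}[BFFG, Theorem 3.4]\label{th:main}
For every $p_0\in H^+$ the game has exactly one open loop equilibrium, namely the time-independent profile
\begin{align}
i_j^*&=\alpha_j^{-\frac1{\gamma_j}}(A_j-1)^{\frac{1-\gamma_j}{\gamma_j}}+(\eta\theta)^{\frac1{1-\theta}}(A_j-1)^{\frac{\theta}{1-\theta}},\label{istar}\\
b_j^*&=\big[(A_j-1)\eta\theta\big]^{\frac1{1-\theta}}.\label{bstar}
\end{align}
If $c_j^*$ and $n_j^*$ denote the corresponding consumption and net emissions, the equilibrium welfare of player $j$ is $-\ip{\alpha_j}{p_0}+q_j$, where
\[
q_j=\frac1{\rho_j}\int_{M_j}u_j(c_j^*)\,dx-\frac1{\rho_j}\sum_{k=1}^N\int_{M_k}\alpha_j\,n_k^*\,dx .
\]
\end{Theorem}

\begin{proof}
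The two lemmas and the theorem are proved in Appendix \ref{app:main}.
\end{proof}

The formulas have a direct reading. A unit of consumption requires $1/(A_j-1)$ units of input, so it costs $\alpha_j/(A_j-1)$ in damage, and $c_j^*$ equates marginal utility to this cost. The effort $b_j^*$ minimizes net emissions for given consumption, which is why it does not depend on the price.

\subsection{Markov equilibria}

A stationary feedback of player $j$ assigns a control on $M_j$ to each pollution profile. A profile of such feedbacks is a \emph{Markov perfect equilibrium} (MPE) if two conditions hold for every $p_0\in H^+$. The closed loop equation has a unique mild solution; and, for each $j$, the control generated along this solution belongs to $\cA_j$ and is a best reply in $\cA_j$ to the feedbacks of the other players.

When $\eta=0$ we drop $b_j$ and consider, following BFFG, the class $\mathcal D$ of affine feedbacks
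\[
i_j=\Phi_jp+\iota_j,\qquad j=1,\dots,N,
\]
where $\Phi_j:H\to L^2(M_j)$ is linear, bounded and positivity preserving, and $0\le\iota_j\in L^2(M_j)$.

\begin{Theorem}[BFFG, Proposition 3.8 and Theorem 3.9]\label{th:markov}
The profile \eqref{istar}--\eqref{bstar} is an MPE. If $\eta=0$, it is the only MPE in $\mathcal D$.\footnote{BFFG phrase uniqueness in terms of Markovian equilibria. Their proof, like ours, uses the freedom to choose the initial state.}
\end{Theorem}

\begin{proof}
See Appendix \ref{app:markov}.
\end{proof}

The reason for uniqueness is that a best reply to affine feedbacks does not depend on $p_0$, whereas its value at time zero is $\Phi_jp_0+\iota_j$. This independence is a known feature of problems that are linear in the state. A finite dimensional counterpart of the theorem is Proposition 2.14 of Boucekkine et al.\ (2025).

\section{Adding advection}\label{se:adv}

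Winds and currents are described by a field $v\in C^1(S^1)$ and by the state equation
\begin{equation}\label{stateadv}
p_t=\sigma p_{xx}+v(x)p_x-\delta(x)p+n,\qquad p(0)=p_0 .
\end{equation}
BFFG treat this case under the condition $\rho_j+\delta+v'/2>0$ (their Assumption C.1), and their maximum principle also requires $\rho_j+\delta+v'>0$ (their Proposition C.2). The fixed point construction needs neither.

\begin{Proposition}\label{pr:adv}
For every $v\in C^1(S^1)$, Lemmas \ref{le:price} and \ref{le:damage} and Theorem \ref{th:main} hold for the state equation \eqref{stateadv}, with \eqref{alpha} replaced by
\begin{equation}\label{alphaadv}
(\rho_j+\delta)\,\alpha_j-\sigma\alpha_j''+(v\alpha_j)'=w_j .
\end{equation}
\end{Proposition}

\begin{proof}
See Appendix \ref{app:adv}.
\end{proof}

\section{Conclusion}\label{se:concl}

Transport affects the equilibrium only through one positive function for each player, and an iteration with an explicit kernel produces that function. The rest of the proof is an accounting identity and static optimization. The identity depends on damage being linear in the stock, so the argument does not extend to strictly convex damages. Nor does it say anything about uniqueness among nonlinear feedbacks.

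\appendix

\section{Proof of the main theorem}\label{app:main}

\subsection{The state equation}\label{app:state}

The operator $\cL\varphi=\sigma\varphi''-\delta\varphi$, with domain $W^{2,2}(S^1)$, is self-adjoint and nonpositive on $H$, so the operators $e^{t\cL}$ are self-adjoint contractions. For locally integrable $n:\R_+\to H$, the mild solution of \eqref{state} is by definition the continuous function
\begin{equation}\label{mild}
p(t)=e^{t\cL}p_0+\int_0^te^{(t-s)\cL}n(s)\,ds .
\end{equation}
We use two standard properties of it. The first is $\|p(t)\|\le\|p_0\|+\int_0^t\|n(s)\|\,ds$. The second is that $p$ is a weak solution (Ball, 1977): for $\varphi\in W^{2,2}(S^1)$, the function $\ip{\varphi}{p(\cdot)}$ is locally absolutely continuous and
\begin{equation}\label{weak}
\frac{d}{dt}\ip{\varphi}{p}=\ip{\cL\varphi}{p}+\ip{\varphi}{n}\qquad\text{for a.e.\ }t .
\end{equation}
To check this, pair \eqref{mild} with $\varphi$, move the exponentials onto $\varphi$, and use $\frac{d}{dt}e^{t\cL}\varphi=e^{t\cL}\cL\varphi$.

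\subsection{The price}

In this subsection we omit the index $j$.

\begin{proof}[Proof of Lemma \ref{le:price}]
Choose $\lambda>0$ so large that $m:=\sigma\lambda^2-\rho-\delta\ge0$. For bounded periodic $f$, the function
\[
Gf(x)=\frac1{2\sigma\lambda}\int_\R e^{-\lambda|x-y|}f(y)\,dy
\]
belongs to $W^{2,2}(S^1)$ and solves $\sigma\lambda^2g-\sigma g''=f$, as two differentiations show. It is the only such solution, because no nonzero combination of $e^{\pm\lambda x}$ is periodic. Hence the solutions of \eqref{alpha} are the continuous periodic functions satisfying
\[
\alpha=G(w+m\alpha).
\]
Since $G1=1/(\sigma\lambda^2)$, the right side is a contraction of $C(S^1)$, with constant at most $1-\rho/(\sigma\lambda^2)$. It maps nonnegative functions to nonnegative functions, so its unique fixed point is nonnegative. Therefore $\alpha\ge Gw>0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:damage}]
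Integrating the bound on $\|p(t)\|$ gives
\[
\rho\int_0^\infty e^{-\rho t}\|p(t)\|\,dt\le\|p_0\|+\int_0^\infty e^{-\rho t}\|n(t)\|\,dt<\infty .
\]
Let $y(t)=e^{-\rho t}\ip{\alpha}{p(t)}$. By \eqref{weak} and $\cL\alpha-\rho\alpha=-w$,
\[
y'=e^{-\rho t}\big(\ip{\alpha}{n}-\ip{w}{p}\big).
\]
Both $y$ and $y'$ are integrable on $\R_+$, so $y(t)\to0$ and $\int_0^\infty y'\,dt=-y(0)$. This is the stated identity.
\end{proof}

\subsection{The equilibrium}

\begin{proof}[Proof of Theorem \ref{th:main}]
\emph{The static problem.} Fix $x\in M_j$ and put $a=A_j(x)-1$. Since $i=(c+b)/a$, the constraints reduce to $c\ge0$ and $b\ge0$, and
\begin{equation}\label{split}
u_j(c)-\alpha_j\big(i-\eta b^\theta\big)=\Big[u_j(c)-\frac{\alpha_j}{a}\,c\Big]+\frac{\alpha_j}{a}\Big[a\eta\, b^\theta-b\Big].
\end{equation}
As $\alpha_j>0$, each bracket has a unique maximizer on $\R_+$. These are $c=(a/\alpha_j)^{1/\gamma_j}$ and $b=(a\eta\theta)^{1/(1-\theta)}$, also when $\eta=0$, and they give \eqref{istar}--\eqref{bstar}. The functions $a$ and $\alpha_j$ are bounded and bounded away from zero. So $s_j^*:=(i_j^*,b_j^*)$ is bounded, hence admissible, and $u_j(c_j^*)$ is bounded.

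\emph{Best replies.} Every strategy in $\cA_k$ has $n_k\in L^1_{\rho_k}$, by $b^\theta\le1+b$ and the Cauchy--Schwarz inequality. Suppose that the rivals of player $j$ satisfy
\begin{equation}\label{rivals}
n_k\in L^1_{\rho_j}\qquad\text{for all }k\ne j .
\end{equation}
Then Lemma \ref{le:damage} gives, for every strategy in $\cA_j$,
\begin{equation}\label{reduced}
J_j=\int_0^\infty\! e^{-\rho_jt}\!\int_{M_j}\!\big(u_j(c_j)-\alpha_jn_j\big)\,dx\,dt-\ip{\alpha_j}{p_0}-\sum_{k\ne j}\int_0^\infty\! e^{-\rho_jt}\ip{\alpha_j}{n_k}\,dt .
\end{equation}
The last two terms are finite and do not depend on that strategy. The first is finite at $s_j^*$, which is the unique maximizer of its integrand at each point. Thus, under \eqref{rivals}, $s_j^*$ is the unique best reply.

\emph{Existence and uniqueness.} Bounded strategies satisfy \eqref{rivals}. So $(s_1^*,\dots,s_N^*)$ is an equilibrium, and \eqref{reduced} gives the welfare formula. Suppose there is another equilibrium. Among the players $k$ who do not use $s_k^*$ in it, let $j$ have the largest discount rate. Each rival $k$ either uses the bounded strategy $s_k^*$ or has $\rho_k\le\rho_j$, in which case $n_k\in L^1_{\rho_k}\subset L^1_{\rho_j}$. Hence \eqref{rivals} holds and player $j$ uses $s_j^*$, a contradiction.
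\end{proof}

\section{Affine feedbacks}\label{app:markov}

\begin{proof}[Proof of Theorem \ref{th:markov}]
Against constant feedbacks a player faces the open loop problem, and \eqref{istar}--\eqref{bstar} do not involve $p_0$. By Theorem \ref{th:main}, this profile is therefore an MPE, and the only one in constant feedbacks. It remains to show that, when $\eta=0$, an MPE in $\mathcal D$ has $\Phi_k=0$ for all $k$.

Suppose not, and let $j$ have the largest discount rate among the players with $\Phi_k\ne0$. Put $\Psi=\sum_{k\ne j}\Phi_k$ and $\iota=\sum_{k\ne j}\iota_k$. The operator $\cL+\Psi+\max\delta$ is the generator of the heat semigroup plus a bounded positivity preserving operator. By the Dyson--Phillips series (Engel and Nagel, 2000, Section III.1), $\cL+\Psi$ therefore generates a positivity preserving semigroup $S$. If player $j$ uses the control $i$ from the initial state $h\in H^+$, the state is
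\begin{equation}\label{closed}
S(t)h+\int_0^tS(t-s)\big(i(s)+\iota\big)\,ds .
\end{equation}

Let $p^h$ be the equilibrium path from $h$, and let $i^h=\Phi_jp^h+\iota_j$. Along this path each player $k$ either emits the constant $\iota_k$ or has $\rho_k\le\rho_j$, so $p^h\in L^1_{\rho_j}$ by Lemma \ref{le:damage}. Since $0\le S(t)h\le p^h(t)$,
\[
d(h):=\int_0^\infty e^{-\rho_jt}\ip{w_j}{S(t)h}\,dt<\infty\qquad\text{for all }h\in H^+ .
\]
By \eqref{closed}, the payoff of $i$ from $h$ is $F(i)-d(h)$, where $F(i)\in[-\infty,\infty)$ is its payoff from $0$. The functional $F$ is finite at the constant control $\mathbf 1_{M_j}$, whose damage is $d(\mathbf 1_{M_j}+\iota)/\rho_j$. It is strictly concave where finite, because utility is strictly concave and damage is affine. So $F$ has at most one maximizer in $\cA_j$.

Every $i^h$ maximizes $F$, hence $i^h=i^0$ almost everywhere. Both are continuous in time with values in $H$, and evaluation at $t=0$ gives $\Phi_jh=0$. As $H^+$ spans $H$, we get $\Phi_j=0$, a contradiction.
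\end{proof}

\section{The case with advection}\label{app:adv}

Now let $\cL\varphi=\sigma\varphi''+v\varphi'-\delta\varphi$ on $W^{2,2}(S^1)$. As a lower order perturbation of $\sigma\,d^2/dx^2$, it generates a strongly continuous semigroup on $H$ (Engel and Nagel, 2000, Section III.2). The state is again defined by \eqref{mild}. It satisfies \eqref{weak} with $\cL^*\varphi=\sigma\varphi''-(v\varphi)'-\delta\varphi$ in place of $\cL\varphi$ (Ball, 1977).

\begin{proof}[Proof of Proposition \ref{pr:adv}]
The proof of Theorem \ref{th:main} uses the dynamics only through the two lemmas, so it suffices to prove these. We omit the index $j$.

\emph{Lemma \ref{le:price}.} Choose $\lambda>0$ so large that $\mu:=\lambda(\sigma\lambda-v)\ge\rho+\delta$, and put $m=\mu-\rho-\delta$. The equation
\begin{equation}\label{shifted}
\mu g-\sigma g''+(vg)'=f
\end{equation}
factors as $\lambda z-z'=f$ and $\sigma g'+(\sigma\lambda-v)g=z$. For $f\in L^1(S^1)$, its unique periodic solution $g=Gf$ is therefore given by
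\[
z(x)=\int_x^\infty e^{-\lambda(y-x)}f(y)\,dy,\qquad
g(x)=\frac1\sigma\int_{-\infty}^xe^{-\int_y^x(\lambda-v/\sigma)}\,z(y)\,dy .
\]
Both kernels are strictly positive, and integrating \eqref{shifted} over $S^1$ gives $\int\mu\,Gf=\int f$. Hence, for $\psi\in L^1(S^1)$,
\[
\int_{S^1}\mu\,|G(m\psi)|\le\int_{S^1}m|\psi|\le\Big(1-\frac{\rho}{\max\mu}\Big)\int_{S^1}\mu|\psi| .
\]
Equation \eqref{alphaadv} reads $\alpha=G(w+m\alpha)$, and we have just shown that the right side is a contraction of $L^1(S^1,\mu\,dx)$. As before, its fixed point satisfies $\alpha\ge Gw>0$. It lies in $W^{2,2}$, because $G$ maps integrable functions to continuous ones and bounded functions into $W^{2,\infty}$.

\emph{Lemma \ref{le:damage}.} Only the inclusion $p\in L^1_\rho$ needs a new argument, and the price itself serves as a weight. For $\varphi\in W^{2,2}(S^1)$ we have the usual \emph{carr\'e du champ} inequality
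\[
\cL(\varphi^2)-2\varphi\cL\varphi=2\sigma(\varphi')^2+\delta\varphi^2\ge0 .
\]
Consequently
\[
2\ip{\alpha}{\varphi\cL\varphi}\le\ip{\cL^*\alpha}{\varphi^2}=\ip{\rho\alpha-w}{\varphi^2}\le\rho\ip{\alpha}{\varphi^2}.
\]
Applying this to $e^{t\cL}\varphi$ shows that $e^{-\rho t}\int_{S^1}\alpha\,(e^{t\cL}\varphi)^2$ is nonincreasing in $t$. By density, $\|e^{t\cL}\|\le Ce^{\rho t/2}$ with $C^2=\max\alpha/\min\alpha$. Then \eqref{mild} gives
\[
\int_0^\infty e^{-\rho t}\|p(t)\|\,dt\le\frac{2C}{\rho}\Big(\|p_0\|+\int_0^\infty e^{-\rho t}\|n(t)\|\,dt\Big)<\infty .
\]
Since $\cL^*\alpha-\rho\alpha=-w$, the rest of the proof is unchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ball} Ball, J.M. (1977). Strongly continuous semigroups, weak solutions, and the variation of constants formula. \emph{Proceedings of the American Mathematical Society} 63, 370--373.

\bibitem{BFFG21} Boucekkine, R., Fabbri, G., Federico, S., and Gozzi, F. (2021). From firm to global-level pollution control: the case of transboundary pollution. \emph{European Journal of Operational Research} 290, 331--345.

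\bibitem{BFFG22} Boucekkine, R., Fabbri, G., Federico, S., and Gozzi, F. (2022). A dynamic theory of spatial externalities. \emph{Games and Economic Behavior} 132, 133--165. arXiv:2112.10584.

\bibitem{ITM} Boucekkine, R., Fabbri, G., Federico, S., Gozzi, F., Loch-Temzelides, T., and Ricci, C. (2025). An integral transformation approach to differential games: a climate model application. arXiv:2501.01749.

\bibitem{dF} de Frutos, J., L\'opez-P\'erez, P.M., and Mart\'in-Herr\'an, G. (2021). Equilibrium strategies in a multiregional transboundary pollution differential game with spatially distributed controls. \emph{Automatica} 125, 109411.

\bibitem{DFJ} Dockner, E., Feichtinger, G., and J{\o}rgensen, S. (1985). Tractable classes of nonzero-sum open-loop Nash differential games: theory and examples. \emph{Journal of Optimization Theory and Applications} 45, 179--197.

\bibitem{EN} Engel, K.-J., and Nagel, R. (2000). \emph{One-Parameter Semigroups for Linear Evolution Equations}. Springer.

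\bibitem{Fe} Fershtman, C. (1987). Identification of classes of differential games for which the open loop is a degenerate feedback Nash equilibrium. \emph{Journal of Optimization Theory and Applications} 55, 217--231.

\bibitem{LS} Leitmann, G., and Stalford, H. (1971). A sufficiency theorem for optimal control. \emph{Journal of Optimization Theory and Applications} 8, 169--174.

\bibitem{Sa} Sattinger, D.H. (1972). Monotone methods in nonlinear elliptic and parabolic boundary value problems. \emph{Indiana University Mathematics Journal} 21, 979--1000.

\end{thebibliography}

\end{document}
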